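# Theta-Function Quantization in Polygonal Billiards

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the semiclassical form of the eigenstates of the nonnormal operator $L=H-iK$, which Wiersig proposed as quantum counterparts of the invariant surfaces of a rational polygon. We prove that these states are plane waves with meromorphic amplitudes. In every simply connected right-angled polygon, and on every invariant surface of genus two, we obtain a quantization rule that locates the individual eigenvalues. For right-angled polygons without barriers it is the vanishing of a Riemann theta function. For the barrier billiard it is a closed formula in Jacobi theta functions, which connects the two eigenvalue lattices observed numerically.

## I. Introduction

Semiclassical quantization expresses a wave spectrum through the geometry of rays. In an integrable planar system the rays wind around tori, and the Einstein–Brillouin–Keller (EBK) conditions fix the two actions of each torus. A polygon whose angles are rational multiples of $\pi$ also has two constants of motion, $H$ and $K$. Its invariant surfaces, however, generally have genus $g\ge2$ [1]. Such a surface has $2g$ actions, and two constants of motion are too few to quantize them all.

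The energy eigenstates of these billiards are only partly understood. Almost all of them equidistribute in position [2]; see [3] for off-diagonal matrix elements. Quasimodes localized in momentum have been constructed in [4,5]. In nonintegrable rational right triangles, $K$ is not conserved quantum mechanically [6].

Wiersig [7] proposed to use the eigenstates of $L=H-iK$ instead. He argued heuristically that they form a quasi-stationary basis, condense onto invariant surfaces, and have regularly arranged eigenvalues. For the barrier billiard he fitted two EBK-like lattices, separated by a transition region. He left open whether the condensation is uniform.

The closest rigorous result known to us is that of Melin and Sjöstrand [8]. They derive a Bohr–Sommerfeld rule for nonselfadjoint operators from a Cauchy–Riemann equation on a level set of the complex symbol. Their smoothness assumptions force this set to be a torus.

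In this article we obtain such a rule for higher genus. We take the reduction to a Cauchy–Riemann equation from [8], and use Forni's setting of Sobolev spaces and twisted Cauchy–Riemann operators on translation surfaces [9]. The new step is to find the boundary conditions which diffraction imposes at the critical corners, and to prove convergence of the resolvent. The completeness and the form of the states are established on every unfolded surface. The rule for the eigenvalues needs a nondegeneracy condition, which we verify for the classes named in the abstract.

Section II describes the states and Sec. III their eigenvalues. Time evolution is treated in Sec. IV and the barrier billiard in Sec. V. Section VI concludes, and the Appendix contains the analysis at the corners.

## II. Construction of the states

We set $\hbar=1$. Unfolding a rational polygon gives a compact translation surface $X$, which we assume to have genus $g\ge2$. Its set $\Sigma$ of cone points has angles $2\pi m_P$, with $\sum_P(m_P-1)=2g-2$. Let $p_1=-i\partial_x$ and $p_2=-i\partial_y$. Let $W^1$ be the space of functions that are square integrable together with their gradient. The space $C_c^\infty(X\setminus\Sigma)$ is dense in $W^1$. The operators
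$$H=p_1^2+p_2^2,\qquad L=H-ip_1^2=\ell(p),\qquad \ell(\xi)=c\,\xi_1^2+\xi_2^2,\quad c=1-i,$$
are defined by their forms on $W^1$.

We call a polygon *right-angled* if its sides, including any barriers, are horizontal or vertical. Then $K=p_1^2$, and the Dirichlet problem of [7] is the restriction of $L$ to the functions on $X$ that are odd under both reflections. For other rational polygons $p_1^2$ is conserved only after unfolding, and our statements refer to $X$.

A normalized eigenfunction $u$ has the eigenvalue $\ell(\xi)$ with $\xi_j=\|p_ju\|$. We call $\xi$ its *momentum*, and write $\xi=k\omega$ with $\omega=(\cos\phi,\sin\phi)$. For $\sigma\in\{\pm1\}^2$ put $\xi_\sigma=(\sigma_1\xi_1,\sigma_2\xi_2)$.

Let $0<\phi<\pi/2$. Linearizing $\ell$ at $\xi_\sigma$ gives $L-\ell(\xi)\approx2k[D_\sigma-\zeta(\xi)]$, where
$$D_\sigma=c\sigma_1\omega_1p_1+\sigma_2\omega_2p_2,\qquad \zeta(\eta)=c\omega_1\eta_1+\omega_2\eta_2 .$$
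The map $\zeta:\mathbb R^2\to\mathbb C$ is a bijection. The operator $D_\sigma$ is a Cauchy–Riemann operator for the complex coordinate
$$w_\sigma=x-\sigma_1\sigma_2\,c\cot\phi\;y .$$

At a cone point $P$ we center the coordinates and choose a radial cutoff $\chi_P$. We take the powers of $w_\sigma$ to be positive on a fixed ray in the positive $x$ direction. Consider the following elements of $L^2(X)^4$:

- **(S1)** $\chi_Pw_\sigma^{-j/m_P}$ in one component $\sigma$ and zero in the others, for $0<j<m_P/2$;
- **(S2)** if $m_P$ is even, $(C_\sigma\chi_Pw_\sigma^{-1/2})_\sigma$ with
$$(C_{++},C_{+-},C_{-+},C_{--})=(1,1,it,it)\ \text{ or }\ (t,-t,i,-i),\qquad t=\frac{\omega_2}{\sqrt{\ell(\omega)}+\sqrt c\,\omega_1}.\tag{1}$$

The roots in $t$ are principal, and $|t|<1$. These are $4g-4$ vectors $S_j$. We define
$$T_\phi=\bigoplus_\sigma D_\sigma\quad\text{on}\quad(W^1)^4\oplus\operatorname{span}\{S_j\}.$$

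On $W^1$ we have $\|D_\sigma f\|\asymp\|\nabla f\|$, because $\langle p_1f,p_2f\rangle$ is real. The kernel of $D_\sigma$ there consists of the constants. Its cokernel is identified with the holomorphic one-forms by $v\mapsto\bar v\,dw_\sigma$. Hence $T_\phi$ has index $4(1-g)+4g-4=0$. Its domain embeds compactly, so its spectrum is either discrete or all of $\mathbb C$. In the first case we call $\phi$ *regular*.

Plane waves are multivalued on $X$, and we correct this by a gauge field. For $\eta\in\mathbb R^2$ choose real closed forms $A_\sigma(\eta)$ that vanish near $\Sigma$ and have the same periods modulo $2\pi$ as $\eta_\sigma\cdot d\mathbf x$. Periods along paths joining cone points are included. These forms can be taken from a fixed bounded subset of a finite-dimensional space. Integrating from a cone point, put
$$E_\sigma=\exp i\!\int\big(\eta_\sigma\cdot d\mathbf x-A_\sigma(\eta)\big).$$
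This function is single-valued and equals $e^{i\eta_\sigma\cdot\mathbf x}$ near every cone point. Let $T_{\phi,A}$ be $T_\phi$ with $p$ replaced by $p-A_\sigma$ in component $\sigma$. Conjugation by $(E_\sigma)$ gives the unitary equivalence
$$T_{\phi,A}-\zeta(\eta)\cong T_{\phi,A+A(\eta)}.\tag{2}$$

We call a sequence $\xi^n$ *admissible* if $k_n\to\infty$, $\phi_n\to\phi\in(0,\pi/2)$ and $A(\xi^n)\to A$. Every unbounded sequence that stays at a positive angle from the axes has an admissible subsequence. Put
$$L_n=\frac{L-\ell(\xi^n)}{2k_n},\qquad J_nf=\sum_\sigma E^n_\sigma f_\sigma ,$$
where $E^n_\sigma$ belongs to $\eta=\xi^n$. Rapid oscillation gives $J_n^*J_n\to1$ weakly. The following lemma is proved in the Appendix.

**Lemma 1.** *Let $\xi^n$ be admissible, and let $u_n\in D(L)$ with $u_n$ and $L_nu_n$ bounded in $L^2$. Then there is $f\in D(T_\phi)$ such that, along a subsequence,*
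$$\|u_n-J_nf\|\to0,\qquad J_n^*L_nu_n\rightharpoonup T_{\phi,A}f .$$

The variances used in [7] cannot measure condensation, because $\Delta H$ is either zero or infinite in every eigenstate of $L$ (App. B). We use instead
$$\delta_j(u)=k^{-1}\big\|(H+k^2)^{-1/2}(p_j^2-\xi_j^2)u\big\|,\qquad j=1,2 .$$

**Theorem 1.** *On every translation surface $X$ the following hold.*

*(a) The generalized eigenfunctions of $L$ span a dense subspace of $L^2$.*

*(b) For all normalized eigenfunctions, $\delta_1,\delta_2\to0$ as $k\to\infty$.*

*(c) If the momenta of normalized eigenfunctions $u_n$ are admissible, then along a subsequence*
$$u_n=\sum_\sigma E^n_\sigma f_\sigma+o_{L^2}(1),\qquad T_{\phi,A}f=0,\quad\|f\|=1 .\tag{3}$$
*Their Wigner measures, with momenta divided by $k_n$, converge to $\sum_\sigma|f_\sigma|^2\,d\mathbf x\otimes\delta_{\omega_\sigma}$.*

*(d) Either some $|f_\sigma|^2$ diverges like $r^{-2j/m_P}$ at a cone point, with $0<j\le m_P/2$, or all $|f_\sigma|$ are constant. The second case requires that, for some $\sigma$, all periods of $\xi^n_\sigma\cdot d\mathbf x$ over closed curves approach $2\pi\mathbb Z$.*

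*Proof.* (a) A compact operator has complete root vectors if its numerical range lies in a sector of opening at most $\pi/2$ and its singular values are $o(j^{-1/2})$ [10, Theorem V.6.1]. For $(L+1)^{-1}$ the opening is at most $\pi/4$. Its singular values are $O(1/j)$, since it equals $(H+1)^{-1/2}B(H+1)^{-1/2}$ with $B$ bounded.

(c) Apply Lemma 1 with $L_nu_n=0$. The Wigner measure is read off from (3).

(b) The eigenvalue equation gives $\delta_2=|c|\delta_1$, and the definition gives $\delta_j\le2\xi_j/k$. This settles sequences approaching an axis. In the situation of (3), choose $f'\in C_c^\infty(X\setminus\Sigma)^4$ with $\|f-f'\|<\epsilon$, and put $U_n=J_nf'$. Then $(p_j^2-\xi_j^2)U_n=O(k)$. Together with $\|p_ju_n\|=\xi_j$ this gives
$$\|p_j(u_n-U_n)\|^2=\xi_j^2\|u_n-U_n\|^2+O(k).$$
Hence $\limsup\delta_j\le2\epsilon$.

(d) Locally $A_\sigma=d\psi$, and $e^{-i\psi}f_\sigma$ is meromorphic for the complex structure $w_\sigma$. Its poles are among those in (S1) and (S2). If it has none, the maximum principle makes it locally constant. Then $f_\sigma=0$, or $A_\sigma$ has periods in $2\pi\mathbb Z$. ∎

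An isometry $\rho$ of $X$ with diagonal derivative acts on vectors by $(\rho^*v)_\sigma=v_{\rho\sigma}\circ\rho$. This action commutes with $T_\phi$ (App. C). Theorem 1 therefore restricts to symmetry classes, in particular to the Dirichlet problem of a right-angled polygon. There $f_{++}$ determines the other components, and the limit measure lives on one invariant surface.

## III. Quantization rule

We define the set of quantized momenta,
$$\Lambda_\phi=\{\eta\in\mathbb R^2:\ \zeta(\eta)\in\operatorname{spec}T_\phi\},$$
counted with algebraic multiplicity.

**Theorem 2.** *Let $I\subset(0,\pi/2)$ be a compact set of regular directions, and let $R,\epsilon>0$. For all sufficiently large $k$ and all $\phi\in I$, the momenta of the eigenvalues of $L$ can be paired with points of $\Lambda_\phi$, with multiplicities, so that*

- *partners are less than $\epsilon$ apart;*
- *no point of either set within distance $R$ of $k\omega$ is left unpaired.*

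*The same holds within each symmetry class.*

The momenta are spaced on a scale of order one, so this resolves individual eigenvalues.

*Proof.* It suffices to argue along an admissible sequence with limit direction $\phi\in I$. Write $T=T_{\phi,A}$.

First, $T$ has discrete spectrum. Choose $\eta\notin\Lambda_\phi$, so that $T_{\phi,A(\eta)}$ is invertible. By (2),
$$T-\zeta(\eta-\xi^n)\cong T_{\phi,\,A(\eta)+A-A(\xi^n)} .$$
The right side is invertible for large $n$.

Next, let $\mu_n\to\mu\notin\operatorname{spec}T$, and let $(L_n-\mu_n)u_n=h_n$ with $u_n$ and $h_n$ bounded. By Lemma 1, along a subsequence $u_n=J_nf+o(1)$, where $(T-\mu)f$ is the weak limit of $J_n^*h_n$. In particular $h_n\to0$ forces $u_n\to0$. Since $L$ has compact resolvent, $L_n-\mu_n$ is therefore invertible for large $n$, with bounded inverses. As $(T-\mu)^{-1}$ is compact, the same argument with arbitrary bounded $h_n$ gives
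$$\big\|(L_n-\mu)^{-1}-J_n(T-\mu)^{-1}J_n^*\big\|\to0,\tag{4}$$
locally uniformly outside $\operatorname{spec}T$.

Integrate (4) over a small circle around an eigenvalue of $T$ of multiplicity $d$. The spectral projections satisfy $\|\Pi_n-J_n\Pi J_n^*\|\to0$. A projection at distance less than one from an operator of rank at most $d$ has rank at most $d$. Conversely, $\Pi_nJ_nf=J_nf+o(1)$ for $f\in\operatorname{Ran}\Pi$, and $J_n$ is asymptotically isometric on that space. So $\Pi_n$ has rank $d$. Thus the spectrum of $L_n$ converges locally to that of $T$, with multiplicities.

The spectrum of $T_{\phi_n,A(\xi^n)}$ has the same limit. Indeed, identify the domains with $(W^1)^4\oplus\mathbb C^{4g-4}$. Then both $T_{\phi,A}$ and the embedding of its domain into $L^2$ are norm continuous in $(\phi,A)$.

Let $\zeta_n$ be the map $\zeta$ for the direction $\phi_n$. The eigenvalues of $T_{\phi_n,A(\xi^n)}$ are $\zeta_n(\eta-\xi^n)$ with $\eta\in\Lambda_{\phi_n}$. An eigenvalue $\ell(\xi')$ of $L$ gives the eigenvalue $\zeta_n(\xi'-\xi^n)+O(|\xi'-\xi^n|^2/k_n)$ of $L_n$, which is bounded exactly when $\xi'-\xi^n$ is. This yields the pairing.

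Finally, undo the gauge transformation. The comparison is then between $L_n$ and $T_{\phi_n}-\zeta_n(\xi^n)$, through the map $v\mapsto\sum_\sigma v_\sigma$. This map intertwines the symmetries, so the ranks agree in each class. ∎

**Theorem 3.** *Every direction $\phi\in(0,\pi/2)$ is regular if $X$ has genus two, or if $X$ is the unfolding of a simply connected right-angled polygon, with or without barriers.*

*Proof.* In both cases $X$ has an involution $\iota$ with derivative $-1$ whose quotient is a sphere. In genus two it is the hyperelliptic involution. For the polygon it is the product of the two reflections, and the quotient is the double of the polygon. Each cone point has angle $4\pi$, or has angle $6\pi$ and is fixed by $\iota$.

Let $T_\phi v=0$. Each $v_\sigma$ is meromorphic, with at most simple poles in $\Sigma$. Its $\iota$-odd part, multiplied by $dw_\sigma$, is an invariant holomorphic one-form. This form descends to the sphere and hence vanishes. So $v_\sigma$ is even, and has no pole at a fixed point of $\iota$.

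At a point of angle $4\pi$, condition (1) reads
$$C_{-+}+C_{--}=it(C_{++}+C_{+-}),\qquad t(C_{-+}-C_{--})=i(C_{++}-C_{+-}).$$
The vector $\iota^*v=(v_{-\sigma})$ also lies in the domain. So these equations also hold with $\sigma$ replaced by $-\sigma$. Since $t^2\ne-1$, all $C_\sigma$ vanish. The kernel therefore consists of the constant vectors.

By Stokes' theorem $\int D_\sigma v_\sigma=0$ on the whole domain, as the singularities are $O(r^{-1/2})$. The index is zero, so $T_\phi$ is bijective on the vectors of mean zero. Hence $0$ is an isolated eigenvalue. ∎

The rule becomes classical algebraic geometry when all $m_P$ are odd, as in every right-angled polygon without barriers. The four components then decouple. Choose a canonical homology basis $a_j,b_j$ for the complex structure $w_\sigma$. Let $\Omega$ be the period matrix, and let
$$I^a_j=\frac1{2\pi}\oint_{a_j}\eta_\sigma\cdot d\mathbf x,\qquad I^b_j=\frac1{2\pi}\oint_{b_j}\eta_\sigma\cdot d\mathbf x$$
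be the $2g$ actions. The divisor $\mathcal S=\sum_P\frac12(m_P-1)P$ is half the divisor of $dw_\sigma$. It therefore defines a half-integer theta characteristic $\varepsilon$.

**Corollary.** *If all $m_P$ are odd, then $\eta\in\Lambda_\phi$ if and only if, for some $\sigma$,*
$$\theta[\varepsilon]\big(I^b-\Omega I^a\,\big|\,\Omega\big)=0 .\tag{5}$$
*For the Dirichlet problem of a right-angled polygon only $\sigma=(+,+)$ is needed.*

*Proof.* Write an eigenvector as $v_\sigma=e^{i\eta_\sigma\cdot\mathbf x}F$. Then $F$ is meromorphic with poles bounded by $\mathcal S$, and has multipliers $e^{-2\pi iI}$ along the cycles. Let $\nu_j$ be the normalized holomorphic forms. Multiplication by $\exp(2\pi i\sum_jI_j^a\int\nu_j)$ removes the multipliers along the $a_j$ and leaves $\exp[-2\pi i(I^b-\Omega I^a)_j]$ along the $b_j$. By Riemann's theorem [11], $\mathcal S$ twisted by the point $z$ of the Jacobian has a nonzero section exactly when $\theta[\varepsilon](z|\Omega)=0$. ∎

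For $g=1$, Eq. (5) says that both actions are integers, which is the EBK rule. For larger $g$ it is still one complex condition on two constants of motion.

The directions excluded in Theorem 2 contain few eigenvalues. Suppose $N$ of them have $k\le R$ and $\sin\phi\le\epsilon$. Triangularize $L$ on their root spaces. This gives $N$ orthonormal functions $\psi$ whose norms $\|p_j\psi\|$ are the components of their momenta. The $N$ lowest eigenvalues of $p_1^2+\epsilon^{-2}p_2^2$ thus have mean at most $2R^2$, and half of them are at most $4R^2$. Weyl's law for this selfadjoint operator gives
$$N\le\big(2\epsilon\operatorname{Area}(X)/\pi+o(1)\big)R^2 .$$
The other axis is treated in the same way.

## IV. Time evolution

We measure time by the path length $s$, so that the propagator is $e^{-isH/2k}$. For the states (3) and any fixed $s$,
$$e^{-isH/2k_n}u_n=e^{-isk_n/2}J_nf^s+o(1),\qquad i\partial_sf^s_\sigma=\omega_\sigma\cdot(p-A_\sigma)f^s_\sigma,\quad f^0=f.\tag{6}$$

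To prove this, first take $f$ smooth and supported on orbits that avoid $\Sigma$ up to time $s$. The main term on the right of (6) then solves the Schrödinger equation up to $o(1)$ in $L^2$, and Duhamel's formula applies. Such $f$ are dense, because the excluded points lie on finitely many segments. Both evolutions are unitary, so (6) holds for all $f$.

The modulus of the overlap with the initial state thus tends to $|\langle f^s,f\rangle|$, which is close to one for small $s$. The states therefore live at least on the classical time scale.

The density $|f^s_\sigma|^2$ is transported by the straight-line flow in the direction $\omega_\sigma$, so condensation persists for every fixed $s$. For almost every $\phi$ these flows are ergodic [12]. The average of $|f^s_\sigma|^2$ over $0\le s\le s_0$ then tends to a constant in $L^1$ as $s_0\to\infty$.

This answers the uniformity question of [7]. The condensation is nonuniform, apart from the resonant case in Theorem 1(d). In almost every direction it becomes uniform after time averaging.

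## V. Example: the barrier billiard

Take the rectangle $[-b,b]\times[0,h]$ with the barrier $\{0\}\times[0,l]$, where $0<l<h$. We consider the nontrivial states, which are even in $x$. They extend to functions on the plane that are odd in $y$, periodic under $y\to y+2h$, and antiperiodic under $x\to x+2b$. These functions change sign across the slit $\{0\}\times[-l,l]$ and its translates. Theorems 2 and 3 apply, and it remains to compute $\Lambda_\phi$.

We first rewrite (1) on the vertical ray above the tip, where $v_\sigma\simeq C'_\sigma(y-l)^{-1/2}$. The arguments of $w_{++}$ and $w_{+-}$ on this ray are $3\pi/4$ and $-\pi/4$. The allowed vectors $C'$ are therefore spanned by $(1,i,-t,it)$ and $(t,-it,-1,-i)$. Evenness in $x$ selects their difference, so that
$$C'_{-+}=-it'\,C'_{--},\qquad t'=\frac{1-t}{1+t}=\frac{\sqrt c\,\cos\phi}{\sqrt{\ell(\omega)}+\sin\phi}.\tag{7}$$

Put
$$Y=\frac{\pi}{2h}\Big(y+\frac{\tan\phi}{c}\,x\Big),\qquad\Omega=\frac{b\tan\phi}{c\,h},\qquad\delta=\frac{\pi l}{2h}.$$
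We use Jacobi theta functions with quasiperiods $\pi$ and $\pi\Omega$ and nome $q=e^{i\pi\Omega}$ [13]. Let $S(Y)=[\theta_1(Y-\delta)\theta_1(Y+\delta)]^{1/2}$, cut along the slits. Letting $\delta\to0$ shows that $S$ is odd and has the multipliers of $\theta_1$.

If $D_{-+}v=\mu v$, then $e^{i\mu x/(c\omega_1)}S\,v$ is an entire function of $Y$. Its multipliers are those of $\theta_2(Y-Z)$, where $Z=b\mu/(c\omega_1)$. Up to a constant, therefore,
$$v_{-+}=e^{-i\mu x/(c\omega_1)}\,\frac{\theta_2(Y-Z)}{S(Y)} .\tag{8}$$
On the ray above the tip, $v_{--}(0,y)=-v_{-+}(0,-y)=\theta_2(Y+Z)/S(Y)$. Put $\mu=\zeta(\eta)$, and use the actions $I_x=b\eta_1/\pi$ and $I_y=h\eta_2/\pi$ of [7]. Then (7) becomes the quantization rule
$$\boxed{\ \theta_2(Z-\delta\,|\,\Omega)+it'\,\theta_2(Z+\delta\,|\,\Omega)=0,\qquad Z=\pi(I_x+\Omega I_y).\ }\tag{9}$$

The amplitudes in (3) change sign around the tip, so they cannot have constant nonzero modulus. By Theorem 1(d), the limiting density always diverges like $1/r$ there.

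We now set $l=h/2$, as in [7], and examine the two ends of the range of directions.

As $\phi\to\pi/2$, we have $q\to0$ and $t'\to0$. Subtract a multiple of $\pi\Omega$ from $Z$ to obtain $Z'$ with $|\operatorname{Im}Z'|\le\pi\operatorname{Im}\Omega/2$. This changes the ratio of the theta functions in (9) only by a sign. In this strip the product formula gives $\theta_2(Z')=2q^{1/4}\cos Z'\,[1+O(q)]$. So $\cot(Z'-\pi/4)\to0$, and the solutions approach the lattice
$$(I_x,I_y)\in(\mathbb Z+\tfrac34)\times\mathbb Z .$$
This is exactly the empirical rule for region A of [7].

As $\phi\to0$, we have $\Omega\to0$ with $\arg\Omega=\pi/4$, and $t'\to1$. By Poisson summation, up to a common factor,
$$\theta_2(Z\mp\tfrac\pi4)\propto\sum_m(-1)^m\exp\Big[-\frac{i\pi}{\Omega}\big(I_x\mp\tfrac14-m\big)^2-2\pi i\big(I_x\mp\tfrac14-m\big)I_y\Big].$$
The moduli of these two Gaussian sums can balance only if $I_x=j/2+d$, with $j$ an integer and $d\to0$. Their ratio is then asymptotic to $\pm\exp[\pm i\pi(d/\Omega+I_y)]$, with the upper signs for even $j$. Equating it to $-i$ shows that the solutions approach
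$$(I_x,I_y)\in\tfrac12\mathbb Z\times(2\mathbb Z+\tfrac32).$$
This is the lattice of region B, but with offset $3/2$ in place of the fitted $7/4$. The fit concerns $k<30$, whereas we let $k\to\infty$ before $\phi\to0$. The transition region of [7] is described by (9) at intermediate angles.

## VI. Conclusion

We have proved the following about the eigenstates of $H-ip_x^2$:

(i) together with the generalized eigenstates they are complete, and all of them condense;

(ii) away from the axes they are plane waves with meromorphic amplitudes;

(iii) in regular directions their eigenvalues are given individually by a Cauchy–Riemann problem, explicitly by (5) or (9);

(iv) their condensation is nonuniform outside the resonant case, and becomes uniform on time average in almost every direction.

For simply connected right-angled polygons, and for surfaces of genus two, all directions off the axes are regular. For other surfaces regularity remains a hypothesis in (iii). We have not obtained a rate of convergence, nor shown that the complete system is a Schauder basis.

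## Appendix: Analysis at the critical corners

### A. Solutions on a cone

We set $k=1$, $z=\ell(\omega)$ and $\kappa=\sqrt z/\sqrt c$. The number $\kappa$ lies in the open first quadrant. The method is that of Wiener and Hopf; see [14] for a related treatment of magnetic vortices at real energy.

**Lemma 2.** *Let $0<\alpha<1$. Put $\beta_\sigma=\alpha$ if $\sigma_1\sigma_2=1$ and $\beta_\sigma=1-\alpha$ otherwise. There are bounded solutions of $\ell(p)F=zF$ with $F(r,\vartheta+2\pi)=e^{-2\pi i\alpha}F(r,\vartheta)$, with square-integrable gradient near $r=0$, and with*
$$F=\sum_\sigma C_\sigma e^{i\omega_\sigma\cdot\mathbf x}w_\sigma^{-\beta_\sigma}+O(1/r),\qquad r\ge1 .\tag{A1}$$
*If $\alpha\neq1/2$, the two coefficients with $\beta_\sigma<1/2$ can be prescribed freely. If $\alpha=1/2$, both vectors (1) occur. The bounds are locally uniform in $\phi$.*

*Proof.* The curve $\lambda^2=c\eta^2-z$, where $\eta$ is now a scalar, has the global coordinate $s=\sqrt c\,\eta+\lambda$. Its inverse is $\eta=(s+z/s)/(2\sqrt c)$. Let $s_\sigma$ be the point $(\eta,\lambda)=(\sigma_1\omega_1,-i\sigma_2\omega_2)$.

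For real $\eta\ne\pm\omega_1$, let $\gamma(\eta)$ be the root $\lambda$ with positive real part. Since $\operatorname{Im}\gamma^2=\omega_1^2-\eta^2$, it tends to $-i\omega_2$ as $|\eta|\downarrow\omega_1$ and to $i\omega_2$ as $|\eta|\uparrow\omega_1$. As $\eta$ increases, the point $(\eta,\gamma)$ therefore traces three arcs,
$$0\to s_{-+},\qquad s_{--}\to s_{+-},\qquad s_{++}\to\infty .$$
For a polynomial $N$ of degree at most one, put
$$G=\left[\frac{s\,(s^2-s_{++}^2)}{s^2-s_{+-}^2}\right]^\alpha\frac{N(s)}{s^2-s_{++}^2}.$$

The bracket has a zero at the start and a pole at the end of each arc. So $G$ has a single-valued branch off the arcs. On the arcs, its value from $\operatorname{Im}\eta<0$ is $e^{2\pi i\alpha}$ times its value from $\operatorname{Im}\eta>0$. Across the points $(\eta,-\gamma)$ it is continuous.

At infinity, $G=O(|\eta|^{-\min(\alpha,1-\alpha)})$. Near $s_\sigma$, in $\operatorname{Im}\eta>0$, we have $G\simeq G_\sigma(\eta-\sigma_1\omega_1)^{\beta_\sigma-1}$. Here $G_\sigma$ is a nonzero multiple of $N(s_\sigma)$.

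Using the boundary values from above, define
$$F(x,y)=\int_{\mathbb R}G(\eta,\pm\gamma)\,e^{i\eta x-\gamma|y|}\,\frac{d\eta}{\gamma}\qquad(\pm y>0).$$
The integral converges absolutely, is bounded, and solves the equation in both half-planes. By Plancherel's theorem the gradient is locally square integrable, since $\int_{|\eta|>2}|G|^2|\eta|^{-1}d\eta<\infty$.

Up to sign, the jumps of $F$ and $\partial_yF$ across $y=0$ are the Fourier integrals of
$$\frac{G(\eta,\lambda)-G(\eta,-\lambda)}{\lambda}\qquad\text{and}\qquad G(\eta,\lambda)+G(\eta,-\lambda).$$
Both are even in $\lambda$. They are therefore holomorphic in $\operatorname{Im}\eta>0$, and they decay there, so the jumps vanish for $x>0$. The same argument in the lower half-plane gives $F(x,-0)=e^{2\pi i\alpha}F(x,+0)$ for $x<0$, and likewise for $\partial_yF$. This is the required monodromy.

We turn to (A1). Away from $\eta=\pm\omega_1$, $\operatorname{Re}\gamma$ is bounded below by a multiple of $1+|\eta|$. That part of the integral is exponentially small if $|y|\ge|x|$. Otherwise it is $O(1/r)$ by one integration by parts.

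Four short intervals remain, one ending at each $s_\sigma$. On such an interval $\eta=\sigma_1\omega_1+\varsigma\tau$, with $\tau\geq0$ and $\varsigma=\sigma_1\sigma_2\operatorname{sgn}y$. The phase $\psi=\eta x+i\gamma|y|$ satisfies
$$\psi(0)=\omega_\sigma\cdot\mathbf x,\quad\psi'(0)=\varsigma w_\sigma,\quad|\psi'|\asymp r,\quad\psi''=O(r),\quad\operatorname{Im}\psi\ge0 .$$
Put $m(\tau)=[\psi(\tau)-\psi(0)]/\psi'(0)=\tau+O(\tau^2)$ and $\beta=\beta_\sigma$. The amplitude is a constant times $m^{\beta-1}m'$, plus a function with integrable derivative. The latter contributes $O(1/r)$ by parts. For the former,
$$\int m^{\beta-1}e^{i\varsigma w_\sigma m}\,dm=\Gamma(\beta)(-i\varsigma w_\sigma)^{-\beta}+O(1/r).$$
For $\varsigma=-1$ the amplitude contains the factor $e^{i\pi(\beta-1)}$. Also $1/\gamma=i\sigma_2\operatorname{sgn}y/\omega_2$ at the endpoint. In both half-planes we therefore obtain (A1) with
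$$C_\sigma=\frac{i\sigma_1}{\omega_2}\,\Gamma(\beta_\sigma)\,e^{i\pi\beta_\sigma/2}\,G_\sigma .\tag{A2}$$
The values of $N$ at two distinct points are free, which settles $\alpha\ne1/2$.

For $\alpha=1/2$ take $N=s\pm\sqrt z$, and use
$$(s^2-s_{++}^2)(s^2-s_{+-}^2)=4cs^2(\eta^2-\omega_1^2),\qquad(s\pm\sqrt z)^2=2\sqrt c\,s\,(\eta\pm\kappa).$$
Over $\operatorname{Im}\eta>0$ the two functions $G$ are then constant multiples of
$$\frac{\sqrt{\eta+\kappa}}{\sqrt{\eta-\omega_1}\sqrt{\eta+\omega_1}}\qquad\text{and}\qquad\frac{\lambda}{\sqrt{\eta+\kappa}\,\sqrt{\eta-\omega_1}\sqrt{\eta+\omega_1}} .$$
Inserting them into (A2) gives the two vectors (1), because $t=\sqrt{\kappa-\omega_1}/\sqrt{\kappa+\omega_1}$. ∎

### B. The domain of $L$

Let $W^2=\{u\in W^1:p_1u,p_2u\in W^1\}$. By density, $\langle p_1f,p_2h\rangle=\langle p_2f,p_1h\rangle$ on $W^1$. For $u\in W^2$ this gives the standard identity $\langle p_1^2u,p_2^2u\rangle=\|p_1p_2u\|^2$ [9,15]. Consequently
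$$\|(L-\ell(\xi))u\|^2=\|(H-k^2)u\|^2+\|(p_1^2-\xi_1^2)u\|^2,\qquad u\in W^2 .\tag{B1}$$

We claim that $\dim D(L)/W^2\le4g-4$. For $0\le a\le1$, the same identity shows that $H-iap_1^2+1:W^2\to L^2$ is injective with closed range. By stability of the index, the codimension of the range does not depend on $a$. At $a=1$ it equals $\dim D(L)/W^2$.

At $a=0$, a function $v$ orthogonal to the range solves $(H+1)v=0$ off $\Sigma$. By separation of variables, near $P$ it is a $W^1$ function plus a combination of the Bessel solutions $K_{|j|/m_P}(r)e^{ij\vartheta/m_P}$ with $|j|<m_P$. Orthogonality to $(H+1)\chi_P$ removes $j=0$. If the remaining $4g-4$ coefficients vanish, then $v\in W^1$ and hence $v=0$. This proves the claim, and the same bound for $D(H)/W^2$.

We can now justify the statement about variances in Sec. II. The $4g-4$ functions $\chi_P(x\pm iy)^{j/m_P}$ with $0<j<m_P$ lie in $D(H)$. No nontrivial combination of them has its second $x$ derivative in $L^2$, so they span a complement of $W^2$. If an eigenfunction $u$ of $L$ lies in $D(H)$, then $p_1^2u=i(L-H)u\in L^2$. Hence $u\in W^2$, and (B1) gives $\Delta H=0$. Otherwise $\Delta H=\infty$.

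### C. Proof of Lemma 1

Pass to a subsequence with $J_n^*u_n\rightharpoonup f$. Testing against $E^n_\sigma\varphi$ with $\varphi\in C_c^\infty(X\setminus\Sigma)$ shows that $J_n^*L_nu_n$ converges weakly to the differential expression $T_{\phi,A}$ applied to $f$. It remains to prove that $f\in D(T_\phi)$ and $u_n-J_nf\to0$. Note that $\|\nabla u_n\|^2=\operatorname{Re}\langle Lu_n,u_n\rangle=O(k^2)$. We omit the index $n$ on $k$ and $\xi$.

*Step 1: $u_n\in W^2$.* By (B1), $(p_j^2-\xi_j^2)u_n=O(k)$ for $j=1,2$ separately. The same test functions give $(p_j-A_{\sigma,j})f_\sigma\in L^2$. So $f\in(W^1)^4$.

Let $\chi$ be a cutoff in a flat chart. We have $(L-\ell(\xi))\chi u_n=O(k)$, and $|\ell(\eta)-\ell(\xi)|$ is at least a constant times $k\min_\sigma|\eta-\xi_\sigma|$. So the Fourier transform of $\chi u_n$ has norm $O(1/R)$ outside the discs $|\eta-\xi_\sigma|\le R$. That of $\chi J_nf$ is also small there, uniformly in $n$, when $R$ is large. Inside the discs the transform of $\chi(u_n-J_nf)$ tends uniformly to zero, because $J_n^*(u_n-J_nf)\rightharpoonup0$. Thus $u_n-J_nf\to0$ locally off $\Sigma$.

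No mass escapes into a cone point. Cover its neighborhood by rectangles $|x|<r_0$, $0<\pm y<r_0$. On a horizontal segment the function $M=(|u_n|^2+|\partial_xu_n|^2/\xi_1^2)^{1/2}$ satisfies $|\partial_xM|\le|(p_1^2-\xi_1^2)u_n|/\xi_1$. Hence $\int\sup_x|u_n|^2\,dy=O(1)$. The mass within distance $\epsilon$ of $\Sigma$ is therefore $O(\epsilon)$, and $u_n-J_nf\to0$ in $L^2(X)$.

*Step 2: the singular vectors.* For each $S_j$, with exponent $-\beta$, Lemma 2 provides a solution $F$ for the direction $\phi_n$ whose leading terms are those of $S_j$. Here $\alpha=\beta$ or $1-\beta$ is a multiple of $1/m_P$, so $F$ is single-valued on the cone. Put
$$\Phi_{n,j}=k^\beta\chi_P(\mathbf x)F(k\mathbf x).$$

By (A1) and interior elliptic estimates, $|F|+|\nabla F|=O(r^{-\beta})$ for $r\ge1$. Only derivatives of $\chi_P$ contribute to $L_n\Phi_{n,j}$, so $\Phi_{n,j}\in D(L)$ and $L_n\Phi_{n,j}=O(1)$.

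After rescaling, the remainder in (A1) has $L^2$ norm $O(k^{\beta-1}\sqrt{\log k})$. If $\beta<1/2$, the two subleading terms have norm $O(k^{2\beta-1})$. Hence $\Phi_{n,j}-J_nS_j\to0$.

*Step 3: the general case.* For large $n$ the $\Phi_{n,j}$ are independent modulo $W^2$. Otherwise Step 1, applied to normalized combinations, would put a nontrivial combination of the $S_j$ into $(W^1)^4$. By App. B we can therefore write
$$u_n=u_n^0+\sum_jb_{n,j}\Phi_{n,j},\qquad u_n^0\in W^2 .$$
The coefficients $b_n$ are bounded, since otherwise Step 1 applied to $u_n^0/|b_n|$ gives the same contradiction. Passing to a subsequence on which they converge, Steps 1 and 2 prove the lemma. ∎

Finally, let $\rho$ be an isometry with diagonal derivative. Applying the lemma to $\Phi_{n,j}\circ\rho$ shows that $\rho^*S_j\in D(T_\phi)$. So $\rho^*$ preserves the domain and commutes with $T_\phi$.
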